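# Mixtures of linear experts are learnable in polynomial time, whatever the gate

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed number K of linear experts, we recover the experts in polynomial time under an arbitrary unknown gate, unknown unequal noise variances and an unknown non-Gaussian covariate law. No initialization or separation is needed, and the sample size is logarithmic in the dimension. For sparse, separated experts we attain the minimax rate. For softmax gates we also learn the gate and obtain prediction sets with asymptotically exact conditional coverage and oracle length. The sample size is polynomial in the sparsity, and a statistical query lower bound shows that the exponent must grow with K for that class of algorithms.

## 1. The problem and previous results

Write x̄ = (1,x) for x ∈ ℝᵖ. We observe n independent copies of (X,Y), where

$$\mathbb P(Z=k\mid X=x)=\pi_k(x),\qquad Y=\beta_Z^\top\bar X+\sqrt{v_Z}\,\xi .$$

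The label Z ∈ {1,…,K} is hidden, K ≥ 2, and ξ ~ N(0,1) is independent of (X,Z). The *experts* are θ_k = (β_k,v_k). The *gate* π is any measurable map into the simplex. Special cases are:

- the softmax model of [1], with π_k(x) ∝ exp(α_kᵀx̄);
- mixed linear regression;
- max-affine regression;
- piecewise affine regression over arbitrary regions.

Javanmard, Shao and Bien [2] construct prediction sets for the sparse softmax model. They assume an ℓ₁-consistent estimator, and conjecture that a rate like s√(log p · log n / n) is attainable at sparsity s. Efficient learning is a long-standing problem even without sparsity [3]. The best guarantees I know are the following.

- **Softmax gates.** Makkuva et al. [3] require X ~ N(0,I), linearly independent unit-norm experts, gate vectors orthogonal to all experts, and small common noise for gate recovery. Candocia et al. [4] analyze population gradient EM when X consists of Gaussian clusters separated by at least order √p.
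- **Sparse models.** Near-optimal rates for penalized EM [5] concern two components, constant gates, Gaussian covariates and a good initial value.
- **Other Gaussian-design results.** Global algorithms exist for constant gates [6] and max-affine gates [7], with much better dependence on K than ours. Multi-index methods [8] need a low-dimensional gate and have link-dependent constants.
- **Non-Gaussian covariates.** Block et al. [9] learn piecewise affine models using an empirical risk minimization oracle. The algebraic method of [10] handles arbitrary switching without noise. Its extension [11] uses one noise law common to all components.

## 2. Results

We use the following conditions, with M ≥ 2.

- **(D1)** ‖uᵀX̄‖_{L^j} ≤ M√j ‖u‖₂ for all u and all j ≥ 1.
- **(D2)** Each X_i has a conditional density φ_i(·|X_{−i}) given the other coordinates, and E sup_t φ_i(t|X_{−i}) ≤ M.
- **(D3)** For every unit u ∈ ℝᵖ, the variable uᵀX has a density bounded by M.

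Well-conditioned Gaussians satisfy all three. So does any sub-Gaussian vector plus a small independent Gaussian perturbation. Condition (D1) alone cannot suffice: for X uniform on {±1}², the equal mixtures of ±x₁ and of ±x₂ give the same law.

Put

$$w_k=\mathbb P(Z=k),\qquad d(\theta,\theta')=\|\beta-\beta'\|_2+|v-v'|,\qquad r=\sqrt{\log(2p/\delta)/n},$$

and let Θ_B = {θ : ‖β‖₁ ≤ B, 0 ≤ v ≤ B}. Throughout, ε, δ ∈ (0,1/2). The algorithms know K and the stated bounds, but neither the gate nor the law of X.

**Theorem 1 (polynomial learnability).** For each K there are a constant C_K and an algorithm with running time (np)^{C_K} such that the following holds. Suppose (D1) and (D2) hold with M = B ≥ 2, and all θ_k ∈ Θ_B.

(a) Let the gate be arbitrary and let n ≥ (B/ε)^{C_K} log(2p/δ). With probability at least 1−δ, the output θ̂₁,…,θ̂_K satisfies

$$\min_l d(\theta_k,\hat\theta_l)\le\varepsilon\quad\text{for every }k\text{ with }w_k\ge\varepsilon .$$

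(b) Suppose also that the gate is softmax, ‖α_k‖₁ ≤ B, w_k ≥ 1/B, and d(θ_k,θ_l) ≥ 1/B for k ≠ l. If n ≥ (B/ε)^{C_K} log²(2p/δ), then with probability at least 1−δ the algorithm also returns a softmax gate π̂ with E_X‖π̂(X)−π(X)‖₁ ≤ ε, up to relabeling.

This is an analogue, for mixtures of experts, of the polynomial learnability of Gaussian mixtures [12]. Dense models are covered by taking B polynomial in p.

**Theorem 2 (optimal rates and prediction sets).** Assume (D1)–(D3), and for all k ≠ l,

$$\|\beta_k\|_0\le s,\quad \|\beta_k\|_2\le M,\quad 1/M\le v_k\le M,\quad w_k\ge 1/M,\quad d(\theta_k,\theta_l)\ge 1/M.$$

There are constants C′_K and C_{K,M} such that, if n ≥ C_{K,M} s^{C′_K} log(2p/δ), an algorithm with running time (np)^{C′_K} achieves the following with probability at least 1−δ, up to relabeling. Implicit constants depend only on K and M.

(a) For an arbitrary gate,

$$\|\hat\beta_k-\beta_k\|_2\lesssim\sqrt s\,r,\qquad \|\hat\beta_k-\beta_k\|_1\lesssim sr,\qquad |\hat v_k-v_k|\lesssim r .$$

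(b) For a softmax gate with ‖α_k‖₀ ≤ s and ‖α_k‖₂ ≤ M, the vectors α_k−α_K are estimated with the same ℓ₂ and ℓ₁ bounds.

(c) In case (b), let Ω_q(x) be the fitted highest-density set of mass 1−q, and let Ω*_q(x) be the true one. There is a function ε(x) ≲ ‖x̄‖_∞ sr, with E_X ε(X) ≲ √s r, such that for every x and every q ∈ (0,1),

$$\big|\mathbb P(Y_{\rm new}\in\Omega_q(x)\mid X_{\rm new}=x,\text{data})-(1-q)\big|\le\varepsilon(x).$$

Moreover, |Ω_q(x)| ≤ |Ω*_q(x)| + C_{K,M,q} ε(x) whenever ε(x) ≤ q/2.

For fixed δ and s ≤ p^{1−c}, the ℓ₂ rate in (a) is minimax optimal even if the labels are observed [13]. Parts (a) and (b) give the rate conjectured in [2] without the factor √(log n). We use a different estimator, and we need more samples than the regime n ≫ s⁴ (up to logarithms) considered there. The next result is evidence that no K-independent exponent suffices for efficient algorithms.

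A statistical query (SQ) of tolerance τ returns Eψ(X,Y) to within τ, for a chosen ψ with |ψ| ≤ 1. It models the use of about τ⁻² samples.

**Theorem 3 (the exponent must grow).** Fix K. Let s be prime, p ≥ s², and let ℓ be an integer with K < ℓ < s/2. There is a family of models satisfying the hypotheses of Theorem 2(a), with sparsity s+1 and M = M(K), that has the following property. Any SQ algorithm of tolerance τ ≥ C(K)(ℓ/s)^{K/2} that recovers the experts to error 1/2 with probability at least 1/2 needs at least s^{ℓ−K}/4 queries. The gates can be taken to be top-1 linear routers, or softmax with ‖α_k‖₂ = O(log s).

With p = s² and ℓ = ⌈s^a⌉, polynomially many queries therefore require τ⁻² ≳ s^{(1−a)K}, for every fixed a ∈ (0,1).

**Scope.** Our exponents are large, so the global algorithm is not practical. We count operations on real numbers. Inputs to linear programs may be rounded, and other convex programs solved, to inverse-polynomial precision.

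**Method.** A linear program finds a differential operator that nearly annihilates the moment generating function of every expert. The main step, Proposition 6, shows that finitely many joint moments certify this under any gate. Differentiating a vanishing polynomial to obtain slopes is an idea from [10]. Products of first-order operators that isolate Gaussian components come from Liu and Moitra [14], and the choice of a gap between scales follows Moitra and Valiant [12].

## 3. Preliminaries

The constants C, c > 0 depend only on K and may change between occurrences. All degrees and moment orders are bounded in terms of K. In Sections 3–5 we assume the hypotheses of Theorem 1(a).

For a polynomial f, let ‖f‖₁ be the sum of the absolute values of its coefficients. By Hölder's inequality and direct differentiation,

$$\|f(X)\|_{L^j}\le B^C\|f\|_1,\qquad \sum_i\|\partial_i f\|_1\le C\|f\|_1. \tag{1}$$

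For a polynomial in t, ‖f‖ denotes the Euclidean norm of its coefficients.

Expectations are estimated by median-of-means. For (2p)^C variables of variance at most σ², all errors are at most Cσr with probability 1−δ. Splitting the sample and δ into C parts changes only constants.

Say that θ and θ′ are **η-resolved at x**, where 0 < η ≤ 1/2, if

$$\eta\le|(\beta-\beta')^\top\bar x|+|v-v'|\le1/\eta .$$

**Lemma 4.**

(a) If deg f ≤ j, then P(|∂_i f(X)| > λ|f(X)|) ≤ 2j²B/λ.

(b) If θ, θ′ ∈ Θ_B and d(θ,θ′) ≥ Δ, where Δ ≤ 1, then they fail to be η-resolved at X with probability at most (B/Δ)^C η^{1/3}.

*Proof.* (a) Fix X_{−i}. If f vanishes on this line, the event is empty. Otherwise f′/f = Σ 1/(x_i−z), summed over the complex roots z. The event forces x_i to lie within j/λ of a root. This set has length at most 2j²/λ, and (D2) applies.

(b) By Markov's inequality, the upper inequality fails with probability at most B^Cη. For the lower one, we may assume η ≤ Δ/16 and |v−v′| < Δ/2. Then u = β−β′ = (u₀,u′) has ‖u‖₂ ≥ Δ/2. Put κ = η/‖u‖₂ ≤ 1/8.

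If ‖u′‖₂ ≤ κ^{1/3}‖u‖₂, then |uᵀX̄| ≤ η forces |u′ᵀX| ≥ ‖u‖₂/2. This has probability at most 2Bκ^{1/3}. Otherwise, some coordinate of u′ has size at least ‖u′‖₂²/(2B), and (D2) bounds the probability by 4B²κ^{1/3}/‖u‖₂. ∎

### Operators

An *operator* is a linear combination L of monomials x^I t^a ∂_t^b. Such a monomial has degree |I|+a+b. Let ‖L‖₁ be the sum of the absolute coefficients. The rule ∂_t t = t∂_t + 1 gives ‖LL′‖₁ ≤ C‖L‖₁‖L′‖₁. Define

$$e_\theta(x,t)=\exp(t\beta^\top\bar x+vt^2/2),\qquad D_\theta=\partial_t-\beta^\top\bar x-vt,$$

$$A_j(\theta_1,\dots,\theta_i)=D_{\theta_i}^{2^{i-1}(j+1)}\cdots D_{\theta_2}^{2(j+1)}D_{\theta_1}^{j+1}.$$

This operator has degree (2^i−1)(j+1). An empty product is the identity.

**Lemma 5.** Fix x and any real parameters θ, θ₁,…,θ_i. Let f be a polynomial in t of degree at most j, and write A_j(θ₁,…,θ_i)(f e_θ) = g e_θ.

(a) If θ is one of the θ_l, then g = 0.

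(b) If θ is η-resolved from every θ_l at x, then ‖f‖ ≤ η^{−C}‖g‖.

*Proof.* With a = (β−β′)ᵀx̄ and b = v−v′,

$$D_{\theta'}(fe_\theta)=\big(f'+(a+bt)f\big)e_\theta. \tag{2}$$

Before block l acts, the prefactor has degree at most 2^{l−1}(j+1)−1. If θ = θ_l, that block differentiates it 2^{l−1}(j+1) times. This proves (a).

For (b), it suffices to treat one factor, so let g = f′+(a+bt)f. If |a| ≥ η/2, the finite expansion

$$f=\sum_{l\ge0}(-1)^l a^{-l-1}\partial_t^l(g-btf)$$

gives ‖f‖ ≤ η^{−C′}(‖g‖+|b|‖f‖) for some C′ ≥ 1. If |b| ≤ η^{C′+1}, then |a| ≥ η/2 does hold, and the last term can be absorbed. If |b| > η^{C′+1}, solve

$$bf_l=g_{l+1}-af_{l+1}-(l+2)f_{l+2}$$

downward from the top coefficient. ∎

## 4. Moments certify annihilation

Write [Q]_θ(x) = (Qe_θ)(x,0). This is a polynomial in x, βᵀx̄ and v. The mean value theorem, (D1) and Cauchy–Schwarz give, for θ, θ′ ∈ Θ_B,

$$\mathbb E\big|[Q]_\theta(X)-[Q]_{\theta'}(X)\big|\le B^C\|Q\|_1\,d(\theta,\theta'). \tag{3}$$

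Define a linear functional by 𝓔(x^I t^a ∂_t^b) = 1{a=0} E[X^I Y^b]. It depends only on observable moments. Since e_{θ_k} is the conditional moment generating function of expert k,

$$\mathcal E(Q)=\sum_k\mathbb E\big[\pi_k(X)[Q]_{\theta_k}(X)\big]. \tag{4}$$

Let m = 2^K−1. Call L **admissible** if it has degree at most m, its coefficient of ∂_t^m is 1, and ‖L‖₁ ≤ B^{C₀}. Here C₀ is chosen so that A₀(θ′₁,…,θ′_K) is admissible for all θ′_k ∈ Θ_B. Set

$$\mathcal N(L)=\max\{|\mathcal E(PL)|:P\text{ a monomial of degree at most }4^K\}.$$

Lemma 5(a) and (4) give 𝒩(A₀(θ₁,…,θ_K)) = 0. We now prove a robust converse.

**Proposition 6.** Let L be admissible, with 𝒩(L) ≤ τ for some τ > 0. Write Le_{θ_k} = f_k e_{θ_k}. Then for every k,

$$\mathbb E\big[\pi_k(X)\|f_k(X,\cdot)\|^2\big]\le B^C\tau^c .$$

*Proof.* Fix k. Let H > 1 be a constant chosen below, and put Δ_i = τ^{H^{−i}} for 0 ≤ i ≤ K. If Δ_K > 1/2, the claim follows from (1).

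Otherwise, one of the K disjoint intervals (Δ_{i−1},Δ_i] contains none of the K−1 distances d(θ_k,θ_l), l ≠ k. Put Δ = Δ_i, so that τ ≤ Δ^H. Every expert is now either *near* θ_k, at distance at most Δ^H, or *far*, at distance greater than Δ.

Let G be the operator A_m built from the far experts. By Lemma 5(a), GL annihilates e_{θ_l} for every far l. Write

$$GLe_{\theta_k}=g\,e_{\theta_k},\qquad g=\sum_j g_j(x)t^j,\qquad P=\sum_j\frac{g_j(x)}{j!}D_{\theta_k}^jG .$$

The degrees of G, GL and g are less than 4^K/2. Hence deg P ≤ 4^K, and ‖P‖₁ ≤ B^C.

By (2), [PL]_{θ_k} = Σ_j g_j², which is nonnegative. For far l, [PL]_{θ_l} = 0. For near l, (3) shows that [PL]_{θ_l} is within B^CΔ^H of Σ_j g_j² in L¹. Since the gate is nonnegative, (4) gives

$$\mathbb E\big[\pi_k\|g(X,\cdot)\|^2\big]\le\mathcal E(PL)+B^C\Delta^H\le B^C\Delta^H .$$

By Lemmas 4(b) and 5(b), there is a constant C₁, independent of H, such that ‖f_k‖² ≤ η^{−C₁}‖g‖² outside an event of probability (B/Δ)^{C₁}η^{1/3}. On that event, use Cauchy–Schwarz and (1). We obtain

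$$\mathbb E[\pi_k\|f_k\|^2]\le B^C\big(\eta^{-C_1}\Delta^H+\Delta^{-C_1/2}\eta^{1/6}\big).$$

Choose η = Δ^{3C₁+6} and H = C₁(3C₁+6)+1. The right side is then at most B^CΔ ≤ B^Cτ^{H^{−K}}. ∎

## 5. Proof of Theorem 1(a)

Set

$$\varepsilon_1=(\varepsilon/B)^{C_2},\qquad h_m=(\varepsilon_1/B)^{C_3},\qquad h_j=h_{j+1}^{100}\quad(0\le j<m).$$

The constants C₂, C₃ and C_K are chosen sufficiently large, in that order. Let 𝒢 = h₀ℤ ∩ [−1/h₀,1/h₀].

**Algorithm.**

1. Estimate the moments defining 𝒩 from the first half of the sample, obtaining 𝒩̂. Minimize 𝒩̂(L) over admissible L. This is a linear program; call its solution L̂.
2. Put R(x,μ,v) = (L̂ exp(μt+vt²/2))|_{t=0} and R_j = ∂_μ^j R.
3. Start a list containing (0,0). For every covariate x in the second half, every j < m, and every (μ,v,b₀) ∈ 𝒢³ with R_{j+1}(x,μ,v) ≠ 0, form the candidate with intercept b₀, variance v and slope
$$-\nabla_xR_j(x,\mu,v)/R_{j+1}(x,\mu,v).$$
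Add its Euclidean projection onto Θ_B to the list.
4. Output a K-tuple θ̂ from the list, with repetitions allowed, that minimizes 𝒩̂(A₀(θ̂)).

Since 1/h₀ ≤ n, the running time is (np)^C. With probability at least 1−δ/2,

$$|\hat{\mathcal N}(L)-\mathcal N(L)|\le B^Cr\quad\text{for all admissible }L. \tag{5}$$

Condition on a first half for which (5) holds. Then 𝒩(L̂) ≤ B^Cr.

### The list contains every expert of weight at least ε₁

Fix k with w_k ≥ ε₁. Write μ_k(x) = β_kᵀx̄, and let β° be the slope part of β_k. Let ν be the measure π_k dP_X, so ν ≤ P_X. Put

$$c_j(x)=R_j(x,\mu_k(x),v_k),\qquad a_j=\int c_j^2\,d\nu .$$

Each c_j has degree at most m and ‖c_j‖₁ ≤ B^C. Proposition 6 gives a₀ ≤ B^Cr^c ≤ h₀. Since R is monic of degree m in μ, we have a_m = (m!)²w_k > h_m. So for some j < m, with h = h_{j+1},

$$a_j\le h^{100},\qquad a_{j+1}>h .$$

Apply Lemma 4(a) with λ = h^{−40}, using Cauchy–Schwarz on the exceptional event. This gives ∫(∂_i c_j)² dν ≤ B^Ch^{20} for every i. By (1),

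$$\int\|\nabla c_j\|_2^2\,d\nu\le\max_i\|\partial_ic_j\|_{L^2(\nu)}\sum_i\|\partial_ic_j\|_{L^2(\nu)}\le B^Ch^{10}. \tag{6}$$

This bound does not depend on p. Another application of Cauchy–Schwarz gives

$$\nu(c_{j+1}^2\ge h/2)\ge\frac{(h/2)^2}{\mathbb E\,c_{j+1}(X)^4}\ge B^{-C}h^2. \tag{7}$$

For fixed x, consider the functions of (μ,v)

$$U=\nabla_xR_j+R_{j+1}\beta^\circ,\qquad V=R_{j+1}.$$

The candidate slope equals β°−U/V. By the chain rule, (U,V) = (∇c_j(x), c_{j+1}(x)) at the point (μ_k(x),v_k).

Let Γ(x) be |μ_k(x)| plus the Lipschitz constant of (U,V) on the unit disc around that point. Bounding Euclidean norms by ℓ₁ norms and using (1) gives EΓ(X) ≤ B^C. By (6), (7) and Markov's inequality, the set where

$$c_{j+1}^2\ge h/2,\qquad\|\nabla c_j\|_2^2\le h^7,\qquad\Gamma\le h^{-3}$$

has ν-measure at least B^{−C}h²−B^Ch³ ≥ h³ ≥ h₀. Except with probability δ/(2K), the second half contains a point x of this set.

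Choose (μ,v,b₀) ∈ 𝒢³ with coordinates within h₀ of μ_k(x), v_k and the true intercept. Moving to this grid point changes U and V by at most 2h₀h^{−3} ≤ 2h^{97}. Thus ‖U‖₂ ≤ h³ and |V| ≥ h there. The candidate is within h²+2h₀ ≤ ε₁ of θ_k, and projection does not increase this distance.

### Selection succeeds

Choose a tuple θ′ from the list with d(θ′_k,θ_k) ≤ ε₁ whenever w_k ≥ ε₁. Apply (4) to PA₀(θ′), where P is a monomial. An expert with w_k ≥ ε₁ contributes at most B^Cε₁, by (3) and Lemma 5(a). Any other expert contributes at most B^C√ε₁, by Cauchy–Schwarz.

Using (5) and r ≤ ε₁, the output therefore satisfies 𝒩(A₀(θ̂)) ≤ B^C√ε₁. Write A₀(θ̂)e_{θ_k} = f_k e_{θ_k}. Proposition 6 gives

$$\mathbb E[\pi_k\|f_k\|^2]\le B^C\varepsilon_1^c. \tag{8}$$

Suppose that w_k ≥ ε but d(θ_k,θ̂_l) > ε for every l. By Lemma 4(b), for some η = (ε/B)^C, the expert θ_k is η-resolved from all θ̂_l with probability at least 1−ε/2. Lemma 5(b), applied to the constant polynomial 1, then gives E[π_k‖f_k‖²] ≥ (ε/B)^C. The constants here and in (8) do not depend on C₂, so this is a contradiction once C₂ is large. ∎

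## 6. Gates, optimal rates and prediction sets

Given approximate experts, we can estimate the class-conditional moments that observed labels would provide. The bias is quadratic in the error of the experts.

Let θ̃₁,…,θ̃_K be pilot estimates independent of the current sample. Put ω(x) = 1 if all pilot pairs are η-resolved at x and all |β̃_kᵀx̄| ≤ 1/η. Put ω(x) = 0 otherwise. Let

$$\Sigma_k=\mathbb E[\omega\pi_k\bar X\bar X^\top],$$

with index 0 denoting the intercept.

**Lemma 7 (surrogate labels).** Assume (D1), ‖β_k‖₂ ≤ M, v_k ≤ M, η ≤ 1/M, and d(θ̃_k,θ_k) ≤ ρ ≤ 1 for all k. In polynomial time we can compute estimates Σ̂_k, û_k and ẑ_k of

$$\Sigma_k,\qquad\Sigma_k(\beta_k-\tilde\beta_k),\qquad(\Sigma_k)_{00}(v_k-\tilde v_k).$$

With probability at least 1−δ, all entrywise errors are at most λ = η^{−C}(ρ²+r).

*Proof.* Let N = 3·2^K and fix x with ω(x) = 1. For polynomials f₁,…,f_K in t of degree at most 2, define the linear map

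$$J_x(f_1,\dots,f_K)=\big(F(0),F'(0),\dots,F^{(N)}(0)\big),\qquad F=\sum_kf_ke_{\tilde\theta_k}.$$

Fix k, and let G be the operator A₂ built from the other pilots. Then GF = g e_{θ̃_k}, and ‖f_k‖ ≤ η^{−C}‖g‖ by Lemma 5. Each coefficient g_j = (D_{θ̃_k}^j GF)(0)/j! is a linear combination of F(0),…,F^{(N)}(0), with coefficients at most η^{−C}. Hence J_x is injective, and its pseudoinverse satisfies ‖J_x⁺‖ ≤ η^{−C}.

Define random variables W_k, U_k and V_k by

$$\big(W_k+U_kt+V_kt^2/2\big)_{k\le K}=\omega(X)\,J_X^+(1,Y,\dots,Y^N).$$

Their L⁴ norms are at most η^{−C}.

Put a_k = (β_k−β̃_k)ᵀx̄, b_k = v_k−ṽ_k and ρ_k = |a_k|+|b_k|. Gaussian moments are polynomials in the mean and variance. Taylor's formula therefore gives, when ω(x) = 1,

$$\mathbb E[(1,Y,\dots,Y^N)\mid X=x]=J_x\big(\pi_k(x)(1+a_kt+b_kt^2/2)\big)_{k\le K}+O\Big(\eta^{-C}\sum_k(\rho_k^2+\rho_k^N)\Big).$$

So the conditional means of W_k, U_k and V_k equal ωπ_k, ωπ_k a_k and ωπ_k b_k, up to L² errors of η^{−C}ρ². Now apply median-of-means to W_k X̄X̄ᵀ, U_k X̄ and V_k. ∎

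For softmax gates, let Ψ(z) = log Σ_k exp(z_k), and let b̂_k be column 0 of Σ̂_k. For a matrix a with rows a_k, define the convex function

$$\hat F(a)=\frac1n\sum_i\omega(X_i)\Psi(a\bar X_i)-\sum_k\hat b_k^\top a_k .$$

### Proof of Theorem 1(b)

Run part (a) on half the sample, with accuracy ρ ≤ 1/(4B). By separation, the outputs match the experts bijectively and are pairwise at least 1/(2B) apart. Lemma 4(b) and Markov's inequality give an η = (ε/B)^C with P(ω=0) ≤ ε/4.

On the other half, minimize F̂ subject to ‖a_k‖₁ ≤ B, obtaining α̂. Let π_a denote the softmax gate with parameter a. The population objective F(a) = E[ω(Ψ(aX̄)−πᵀaX̄)] satisfies

$$F(a)-F(\alpha)=\mathbb E\big[\omega\,\mathrm{KL}(\pi(X)\,\|\,\pi_a(X))\big].$$

The linear parts of F̂ and F differ by at most KBλ. For the remaining parts, truncate at ‖X̄‖_∞ ≤ B^C√log(2np/δ). With probability 1−δ/4 this affects no observation, and it changes expectations by at most B^C/√n.

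Since Ψ is 1-Lipschitz, symmetrization and vector contraction [15] bound the expected uniform deviation by B^C√(log(2p)/n). The bounded-differences inequality then gives, with probability at least 1−δ/4,

$$\sup_a|\hat F(a)-F(a)|\le KB\lambda+B^C\log(2np/\delta)/\sqrt n .$$

Choose ρ = (ε/B)^C, and then C_K, large enough that F(α̂)−F(α) ≤ ε²/8. Pinsker's inequality yields

$$\mathbb E\|\pi_{\hat\alpha}-\pi\|_1\le2\,\mathbb P(\omega=0)+\sqrt{2(F(\hat\alpha)-F(\alpha))}\le\varepsilon.\qquad∎$$

### Proof of Theorem 2(a)

For every unit u = (u₀,u′) ∈ ℝ^{p+1},

$$\mathbb P(|u^\top\bar X|\le\kappa)\le2M\sqrt\kappa. \tag{9}$$

Indeed, we may assume κ ≤ 1/4. If ‖u′‖₂ ≥ √κ, use (D3). Otherwise the event forces |u′ᵀX| ≥ 1/2, and Markov's inequality applies.

Suppose ρ ≤ 1/(4M). By (9) and (D1), there is an η = η(K,M) with P(ω=0) ≤ 1/(2M). Then E[ωπ_k] ≥ 1/(2M), and (9) gives Σ_k ⪰ c_M I for some c_M > 0.

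**One step.** Suppose the pilots are s-sparse and √(2s)ρ ≤ 1, so that ‖β̃_k−β_k‖₁ ≤ 1. On a fresh batch, compute the Dantzig selector [16]

$$\hat\beta_k\in\arg\min\big\{\|b\|_1:\|\hat u_k-\hat\Sigma_k(b-\tilde\beta_k)\|_\infty\le2\lambda\big\}.$$

By Lemma 7, β_k is feasible. Hence h = β̂_k−β_k satisfies ‖h‖₁ ≤ 2√s‖h‖₂ and ‖Σ̂_k h‖_∞ ≤ 4λ. It follows that

$$c_M\|h\|_2^2\le h^\top\Sigma_kh\le4\lambda\|h\|_1+\lambda\|h\|_1^2\le8\sqrt s\,\lambda\|h\|_2+4s\lambda\|h\|_2^2 .$$

Let v̂_k be ṽ_k + ẑ_k/(Σ̂_k)₀₀, clipped to [1/M,M]. If sλ ≤ c_M/8, then

$$\|h\|_2\lesssim\sqrt s(\rho^2+r),\qquad\|h\|_1\lesssim s(\rho^2+r),\qquad|\hat v_k-v_k|\lesssim\rho^2+r. \tag{10}$$

Keeping the s largest coordinates of an estimate at most doubles its ℓ₂ error. We do this before using any estimate as a pilot.

**Iteration.** Let C_K ≥ 2 be the constant of Theorem 1, and put ρ₀ = r^{1/C_K}. Theorem 1(a), with B = M√s and ε = ρ₀/2, needs a constant multiple of (2M√s)^{C_K} r⁻¹ log(2p/δ) observations.

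Now n = r⁻² log(2p/δ) and r⁻² ≥ C_{K,M}s^{C′_K}. For large enough constants, this first batch is as small a fraction of the sample as required, and sρ₀ is as small as required.

Set ρ_{i+1} = max(ρ_i^{3/2}, √r). By (10), a step from error ρ_i gives error O(√s ρ_i²) ≤ ρ_{i+1}. After O(log C_K) steps on fresh batches, ρ_i = √r. One further application of (10) proves (a). ∎

### Proof of Theorem 2(b)

Subtract α_K from every α_k. Then α_K = 0, the support S of α has at most 2Ks elements, and ‖α_k‖₂ ≤ 2M.

Use F̂ from the last batch above, where λ ≲ r. Its gradient in a_k at α is n⁻¹Σ_i ω(X_i)π_k(X_i)X̄_i − b̂_k. By sub-Gaussian concentration and Lemma 7, its sup norm is at most λ′/2, where λ′ is a suitable constant multiple of r.

Minimize F̂(a)+λ′‖a‖₁ subject to a_K = 0 and ‖a_k‖₂ ≤ 2M, to accuracy sλ′². Here matrix norms are entrywise. Put h = α̂−α and 𝒟 = F̂(α+h)−F̂(α)−⟨∇F̂(α),h⟩ ≥ 0. Comparing objective values gives

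$$\mathcal D+\tfrac12\lambda'\|h\|_1\le2\lambda'\|h_S\|_1+s\lambda'^2 .$$

If ‖h‖₂ ≤ √s λ′, both claims follow. Otherwise,

$$\mathcal D\lesssim\sqrt s\,\lambda'\|h\|_2,\qquad\|h\|_1\lesssim\sqrt s\,\|h\|_2. \tag{11}$$

On {z_K = 0}, the Hessian of Ψ is positive definite. Thus for ‖z‖_∞ ≤ T, its Bregman divergence for an increment y is at least c_T min(‖y‖₂²,1). Let u be the row of h with the largest norm, normalized to unit length. Then ‖u‖₁ ≲ √s. Since ‖h‖₂ is bounded,

$$\mathcal D\gtrsim\|h\|_2^2\cdot\frac1n\sum_i\omega(X_i)\,\mathbf 1\{\|\alpha\bar X_i\|_\infty\le T\}\min\big((u^\top\bar X_i)^2,1\big).$$

For a large constant T, (9) bounds the expectation of the summand below by a positive constant, uniformly over unit u. Symmetrization, scalar contraction and bounded differences bound the deviation of the average by O(√s r), uniformly over ‖u‖₁ ≲ √s. Hence 𝒟 ≳ ‖h‖₂², and (11) proves (b). ∎

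### Proof of Theorem 2(c)

Let ε(x) be the total variation distance between the fitted and true conditional laws. Softmax is Lipschitz. The map (μ,v) ↦ N(μ,v) is Lipschitz in total variation for v ∈ [1/M,M]. Therefore

$$\varepsilon(x)\lesssim\sum_k\Big(|(\hat\alpha_k-\alpha_k)^\top\bar x|+|(\hat\beta_k-\beta_k)^\top\bar x|+|\hat v_k-v_k|\Big).$$

This gives both bounds on ε, and the coverage claim.

Let I be the union of the true central (1−q/2)-intervals of the K experts. Its length is at most C_{K,M,q}, and I∖Ω*_q(x) has true mass at least q/2. If ε(x) ≤ q/2, the densest part of I∖Ω*_q(x) with mass ε(x) has length at most 2|I|ε(x)/q. Adding this part to Ω*_q(x) produces a set of fitted mass at least 1−q. The set Ω_q(x) is the shortest such set. ∎

For an arbitrary gate, the same Lipschitz bound shows that the union of the K fitted central (1−q)-intervals has conditional coverage at least 1−q−O(‖x̄‖_∞ sr) at every x.

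## 7. Proof of Theorem 3

We use the hidden-direction method and the Gaussian quadrature idea of Diakonikolas, Kane and Stewart [17].

**A one-dimensional model.** Let t₁,…,t_K be the Gauss–Hermite nodes for N(0,1), with minimum gap g. Define weights b_k(z) by the Vandermonde system

$$\sum_kb_k(z)(t_k+z)^j=\mathbb E\,\xi^j,\qquad0\le j<K .$$

They are continuous in z and positive at z = 0. Hence they are positive on some interval [−z₀,z₀] with z₀ ≤ g/4.

Draw S uniformly from this interval, and draw Z with probabilities b_k(S). Put

$$T=t_Z+S,\qquad Y=S+\xi=T-t_Z+\xi .$$

Given S, and therefore given Y, the first K−1 moments of T are those of N(0,1).

**Embedding.** For a unit vector u, set X = Tu+(I−uuᵀ)G, with G an independent standard Gaussian vector. The experts are β_k = (−t_k,u) and v_k = 1. The gate is

$$Z=\arg\max_k\,(t_ku^\top X-t_k^2/2).$$

The density of T is bounded and compactly supported. So the density of X is at most C times the standard Gaussian density, which implies (D1) and (D3). It also implies (D2), because the expectation in (D2) is the integral over x_{−i} of the supremum over x_i of the joint density. The weights and separations are bounded below in terms of K.

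Identify s² coordinates with 𝔽_s². Let u range over the normalized indicators of graphs of polynomials of degree less than ℓ. There are s^ℓ such vectors. They are s-sparse, and their pairwise inner products lie in [0,γ], where γ = ℓ/s < 1/2.

**Correlations.** Let P₀ = N(0,I) ⊗ P_Y, and let Λ_u be the likelihood ratio of model u to P₀. Write φ for the standard normal density. By Jensen's inequality, the density of Y is at least exp(−z₀²/2)φ. Consequently,

$$\chi:=\mathbb E_0(\Lambda_u-1)^2\le C\sup_{|z|\le z_0}\int\frac{\phi(y-z)^2}{\phi(y)}\,dy\le C .$$

Expand Λ_u = Σ_j c_j(Y)H_j(uᵀX) in orthonormal Hermite polynomials. Then c_j(Y) = E[H_j(T)|Y], so c₀ = 1 and c₁ = … = c_{K−1} = 0. For u ≠ u′,

$$0\le\mathbb E_0(\Lambda_u-1)(\Lambda_{u'}-1)=\sum_{j\ge K}\langle u,u'\rangle^j\,\mathbb E\,c_j(Y)^2\le\chi\gamma^K .$$

**Counting queries.** Suppose a query ψ has |E_uψ−E₀ψ| > τ/2 for N values of u. Summing with suitable signs and applying Cauchy–Schwarz gives

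$$N\tau/2\le\sqrt{\chi(N+N^2\gamma^K)}.$$

If τ² ≥ 8χγ^K, this implies N ≤ γ^{−K} ≤ s^K.

Let the oracle answer E₀ψ whenever that answer is legal. Fix the random choices of an algorithm that makes Q queries. It returns the same output for all but Qs^K values of u. The vectors u are more than 1 apart, so this output succeeds for at most K of them. Success probability 1/2 therefore requires Qs^K+K ≥ s^ℓ/2, which gives Q ≥ s^{ℓ−K}/4.

**Softmax gates.** Keep the law of X, and use the logits (C log s)(t_k uᵀx−t_k²/2). Before scaling, the largest logit exceeds the others by at least g²/4 almost surely. For large C, each model therefore changes by at most s^{−K} ≤ τ/4 in total variation. Every query expectation changes by at most τ/2, so the same argument applies. ∎
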